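\documentclass[reqno]{amsart}

\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\M}{{\mathcal{M}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\fM}{{\mathfrak{M}}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\sa}{\mathrm{sa}}

\begin{document}

\title[$C$-Numerical Ranges and Unitary Orbits]{A Short Proof of the Unitary Orbit Description of $C$-Numerical Ranges in II$_1$ Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dykema and Skoufranis showed that, for self-adjoint $C$ in a II$_1$ factor, every point of the $C$-numerical range of an operator is attained on the closed unitary orbit of $C$. We give a short, self-contained proof. The perturbation argument at the heart of the theorem is carried out on the function $t \mapsto \tau((X-t)_+)$, where it reduces to one chain of inequalities.
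\end{abstract}

\maketitle

\section{Introduction}

The numerical range of a matrix has many generalizations that retain its convexity. One of these assigns to $C, T \in \M_n(\bC)$ the set
\[
W_C(T) = \{ \tr(TU^*CU) \, \mid \, U \in \M_n(\bC) \text{ unitary}\},
\]
which is the classical numerical range when $C$ is a projection of rank one. Westwick \cite{W1975} proved that $W_C(T)$ is convex for every self-adjoint $C$. The work of Goldberg and Straus \cite{GS1977} and of Poon \cite{P1980} explains why: the set does not grow when $U^*CU$ is replaced by an arbitrary self-adjoint matrix majorized by $C$.

In \cite{DS2018}, Dykema and Skoufranis used majorization to define a compact, convex $C$-numerical range $V_C(T)$ in any tracial von Neumann algebra. Their central result \cite[Theorem 2.12]{DS2018} is that, in a II$_1$ factor, each $z \in V_C(T)$ equals $\tau(TA)$ for some $A$ in the norm-closed unitary orbit of $C$. They take $A$ to be an extreme point of the set of operators $X$ majorized by $C$ with $\tau(TX) = z$. If $A$ were outside the closed orbit, it could be perturbed in a corner of the factor, and a dimension count would contradict extremality. This is the scheme of Lindenstrauss's proof \cite{L1966} of Lyapunov's theorem, developed for operator algebras by Akemann and Anderson \cite{AA1991}.

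The substance of that proof lies in two quoted results. Extreme points exist because the operators majorized by $C$ form the weak$^*$-closed convex hull of its unitary orbit \cite[Theorem 2.13]{DS2018}. The perturbation \cite[Proposition 2.14]{DS2018} comes from Dykema, Fang, Hadwin, and Smith \cite[proof of Theorem 5.3]{DFHS2012}. There one analyzes the set on which the partial integrals of two eigenvalue functions are furthest apart, distinguishes two cases to find the corner, and then verifies majorization separately on five subintervals of $[0,1]$ using the generalized $s$-numbers of \cite{FK1986}. Partial integrals also underlie the later extension \cite{DHS2020} of Ryff's extreme point theorem \cite{R1967} to tracial von Neumann algebras, which proceeds through a reduction to step functions. An analogue of the Dykema--Skoufranis theorem for trace-class $C$, with a proof inspired by theirs, appears in \cite{LP2020}.

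The purpose of this paper is to prove the theorem without either quoted result. We keep Lindenstrauss's scheme, but record majorization through the functions
\[
u_X(t) = \tau((X-t)_+).
\]
That these functions detect majorization goes back to Hardy, Littlewood, and P\'{o}lya \cite{HLP1929}; see \cite{H1987, AK2006} for operators. Our contribution is to use them for the perturbation. If $A$ is strictly majorized by $C$, then $u_A < u_C$ at some point \emph{of the spectrum of $A$}. A small trace-zero perturbation of the part of $A$ near that point changes $u_A$ only near that point, where there is room to spare. Apart from the spectral theorem and basic facts about projections in factors, we need only the Banach--Alaoglu and Krein--Milman Theorems. Three sections follow this introduction.

Section \ref{sec:Defns} fixes notation and recalls, with proofs, the standard facts we use about eigenvalue functions and unitary orbits.

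Section \ref{sec:Proof} states and proves the theorem, including compactness and convexity of $V_C(T)$ in an arbitrary tracial von Neumann algebra.

Section \ref{sec:Consequences} notes that the same proof handles finitely many functionals at once. As a result, the description of majorization by weak$^*$-closed convex hulls, an input in \cite{DS2018}, becomes a corollary.

\section{Definitions and Basic Results}
\label{sec:Defns}

This section contains only standard material. A \emph{tracial von Neumann algebra} $(\fM, \tau)$ is a von Neumann algebra together with a faithful, normal, tracial state. We write $\fM_{\sa}$ for its self-adjoint part and identify scalars with multiples of the identity. For $X \in \fM_{\sa}$, we denote the spectrum by $\sigma(X)$, the positive and negative parts by $X_{\pm}$, and the spectral projection for a Borel set $J$ by $1_J(X)$.

\begin{defn}
For $X \in \fM_{\sa}$ and $t \in \bR$, put $d_X(t) = \tau(1_{(t,\infty)}(X))$. The \emph{eigenvalue function} of $X$ is
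\[
\lambda_X(s) = \inf\{t \in \bR \, \mid \, d_X(t) \leq s\}, \qquad s \in [0,1).
\]
\end{defn}

\begin{rem}
\label{rem:eigenvalue}
As $d_X$ is non-increasing and right continuous, we have
\begin{equation}
\label{eq:inverse}
\lambda_X(s) > t \quad \Longleftrightarrow \quad s < d_X(t).
\end{equation}
Thus $\lambda_X$ is non-increasing and right continuous, and its distribution under Lebesgue measure is the spectral distribution of $X$. That is,
\begin{equation}
\label{eq:distribution}
\tau(f(X)) = \int_0^1 f(\lambda_X(s)) \, ds
\end{equation}
for every locally bounded Borel function $f$. Moreover, $\lambda_X(s) \in \sigma(X)$ for every $s$. Indeed, $d_X$ is locally constant off $\sigma(X)$, whereas by \eqref{eq:inverse} it is not constant on any neighbourhood of $\lambda_X(s)$.
\end{rem}

\begin{defn}[\cite{HLP1929, DS2018}]
For $X, C \in \fM_{\sa}$, we say that $C$ \emph{majorizes} $X$, and write $\lambda_X \prec \lambda_C$, if
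\[
\int_0^r \lambda_X(s) \, ds \leq \int_0^r \lambda_C(s) \, ds \quad \text{for all } r \in [0,1],
\]
with equality when $r = 1$. Let $K_C = \{X \in \fM_{\sa} \, \mid \, \lambda_X \prec \lambda_C\}$. The \emph{$C$-numerical range} of $T \in \fM$ is
\[
V_C(T) = \{\tau(TX) \, \mid \, X \in K_C\}.
\]
\end{defn}

By \eqref{eq:distribution}, equality at $r = 1$ means $\tau(X) = \tau(C)$. If $\lambda_X \prec \lambda_C$ and $\lambda_C \prec \lambda_X$, then taking right derivatives in $r$ gives $\lambda_X = \lambda_C$.

Let $\U(C) = \{U^*CU \, \mid \, U \in \fM \text{ unitary}\}$, and let $\O(C)$ be the norm closure of $\U(C)$. The following well-known fact is the only place where factoriality matters.

\begin{lem}[see \cite{K1983, AK2006}]
\label{lem:orbit}
Let $(\fM, \tau)$ be a type II$_1$ factor. If $A, C \in \fM_{\sa}$ and $\lambda_A = \lambda_C$, then $A \in \O(C)$.
\end{lem}
\begin{proof}
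Given $\delta > 0$, cover $\sigma(A) \cup \sigma(C)$ by finitely many disjoint intervals $J_k$ of length $\delta$. By \eqref{eq:distribution}, the projections $1_{J_k}(A)$ and $1_{J_k}(C)$ have equal trace, so they are equivalent. Summing the partial isometries yields a unitary $U$ with $U^*1_{J_k}(C)U = 1_{J_k}(A)$ for all $k$. Hence $\|U^*CU - A\| \leq 2\delta$.
\end{proof}

\section{$C$-Numerical Ranges and Unitary Orbits}
\label{sec:Proof}

We now turn to the theorem of Dykema and Skoufranis.

\begin{thm}[{\cite[Proposition 2.7(i), Theorem 2.12, Corollary 2.16]{DS2018}}]
\label{thm:main}
Let $(\fM, \tau)$ be a tracial von Neumann algebra, let $C \in \fM_{\sa}$, and let $T \in \fM$. Then $V_C(T)$ is compact and convex. If $\fM$ is a type II$_1$ factor, then
\[
V_C(T) = \{\tau(TX) \, \mid \, X \in \O(C)\}.
\]
\end{thm}

The proof rests on two lemmas about the continuous, non-increasing function
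\[
u_X(t) = \tau((X-t)_+) = \int_0^1 (\lambda_X(s) - t)_+ \, ds, \qquad t \in \bR,
\]
associated to $X \in \fM_{\sa}$. The first is the criterion of \cite{HLP1929}. Condition (\ref{part:spectrum}) falls out of its usual proof, and will tell us where to perturb.

\begin{lem}
\label{lem:criterion}
Let $(\fM, \tau)$ be a tracial von Neumann algebra and let $X, Y \in \fM_{\sa}$ satisfy $\tau(X) = \tau(Y)$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\lambda_X \prec \lambda_Y$, \label{part:majorized}
\item $u_X(t) \leq u_Y(t)$ for all $t \in \bR$, \label{part:line}
\item $u_X(t) \leq u_Y(t)$ for all $t \in \sigma(Y)$. \label{part:spectrum}
\end{enumerate}
\end{lem}
\begin{proof}
Assume (\ref{part:majorized}). Given $t \in \bR$, let $r = d_X(t)$. By \eqref{eq:inverse},
\[
u_X(t) = \int_0^r (\lambda_X(s) - t) \, ds \leq \int_0^r (\lambda_Y(s) - t) \, ds \leq u_Y(t).
\]
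This proves (\ref{part:line}), which contains (\ref{part:spectrum}).

Assume (\ref{part:spectrum}). Given $r \in [0,1)$, let $t = \lambda_Y(r)$, which lies in $\sigma(Y)$ by Remark \ref{rem:eigenvalue}. As $\lambda_Y$ is non-increasing,
\[
\int_0^r (\lambda_X(s) - t) \, ds \leq u_X(t) \leq u_Y(t) = \int_0^r (\lambda_Y(s) - t) \, ds.
\]
Adding $rt$ to both sides proves (\ref{part:majorized}).
\end{proof}

\begin{lem}
\label{lem:compact}
For every tracial von Neumann algebra $(\fM, \tau)$ and every $C \in \fM_{\sa}$, the set $K_C$ is convex and weak$^*$-compact.
\end{lem}
\begin{proof}
For $X \in \fM_{\sa}$, $t \in \bR$, and any projection $P \in \fM$,
\[
\tau((X-t)P) \leq \tau((X-t)_+P) \leq u_X(t),
\]
with equality throughout when $P = 1_{(t,\infty)}(X)$. So, by Lemma \ref{lem:criterion}, $X \in K_C$ if and only if $\tau(X) = \tau(C)$ and $\tau((X-t)P) \leq u_C(t)$ for all $t$ and $P$. These conditions define a convex, weak$^*$-closed set.

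If $X \in K_C$ and $c = \|C\|$, then $\tau((X-c)_+) \leq u_C(c) = 0$ and
\[
\tau((X+c)_-) = u_X(-c) - \tau(X+c) \leq u_C(-c) - \tau(C+c) = 0.
\]
As $\tau$ is faithful, $-c \leq X \leq c$. The Banach--Alaoglu Theorem now applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Lemma \ref{lem:compact}, $V_C(T)$ is the image of a weak$^*$-compact, convex set under a weak$^*$-continuous linear map, so it is compact and convex. Also $\O(C) \subseteq K_C$, because $K_C$ is closed and contains $\U(C)$.

Now let $\fM$ be a II$_1$ factor and let $z \in V_C(T)$. By the Krein--Milman Theorem, the non-empty, weak$^*$-compact, convex set
\[
Q = \{X \in K_C \, \mid \, \tau(TX) = z\}
\]
has an extreme point $A$. It suffices to prove $\lambda_C \prec \lambda_A$, for then $\lambda_A = \lambda_C$ and Lemma \ref{lem:orbit} gives $A \in \O(C)$.

Suppose not. By Lemma \ref{lem:criterion}, $u_A(t_0) < u_C(t_0)$ for some $t_0 \in \sigma(A)$. By continuity, there is an $\epsilon > 0$ such that
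\[
u_A(a) \leq u_C(b), \qquad \text{where } a = t_0 - 2\epsilon \text{ and } b = t_0 + 2\epsilon.
\]
Since $t_0 \in \sigma(A)$, the projection $P = 1_{[t_0-\epsilon, t_0+\epsilon]}(A)$ is non-zero. As $\fM$ has no minimal projections, the real vector space $(P\fM P)_{\sa}$ is infinite dimensional. It therefore contains an $S$ with $\tau(S) = \tau(TS) = 0$ and $\|S\| = \epsilon$.

Let $B = A + S$. The operators $A$ and $B$ commute with $P$ and agree on the range of $1-P$. On the range of $P$, both have spectrum in $[a,b]$. Hence
\[
(B-t)_+ - (A-t)_+ =
\begin{cases}
S & \text{if } t \leq a,\\
0 & \text{if } t \geq b.
\end{cases}
\]
Taking traces gives $u_B(t) = u_A(t) \leq u_C(t)$ for $t \notin (a,b)$. For $t \in (a,b)$, since $u_B$ and $u_C$ are non-increasing,
\[
u_B(t) \leq u_B(a) = u_A(a) \leq u_C(b) \leq u_C(t).
\]
As $\tau(B) = \tau(C)$ and $\tau(TB) = z$, Lemma \ref{lem:criterion} shows that $A + S \in Q$. The same argument applied to $-S$ gives $A - S \in Q$. Since $S \neq 0$, this contradicts the extremality of $A$.
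\end{proof}

\begin{rem}
The case analysis of \cite{DFHS2012} disappears for the following reason. In $\lambda_{A+S}$, the perturbed eigenvalues must be sorted in among the unperturbed ones, and they occupy a set of measure $\tau(P)$, which does not tend to zero with $\epsilon$ when $t_0$ is an eigenvalue. In contrast, $u_{A+S}$ is a sum of contributions from $P$ and $1-P$, and it agrees with $u_A$ outside an interval of length $4\epsilon$, whatever the spectral distribution of $A$ may be.
\end{rem}

\section{Further Consequences}
\label{sec:Consequences}

We close with two by-products of the proof, for whose statements we claim no novelty. The first is a Lyapunov theorem in the spirit of \cite{AA1991}.

\begin{cor}
\label{cor:several}
Let $(\fM, \tau)$ be a tracial von Neumann algebra without minimal projections, let $C \in \fM_{\sa}$, and let $\varphi_1, \ldots, \varphi_n$ be normal linear functionals on $\fM$. For each $X \in K_C$ there is an $A \in \fM_{\sa}$ with $\lambda_A = \lambda_C$ and $\varphi_j(A) = \varphi_j(X)$ for all $j$.
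\end{cor}
\begin{proof}
In the proof of Theorem \ref{thm:main}, take
\[
Q = \{Y \in K_C \, \mid \, \varphi_j(Y) = \varphi_j(X) \text{ for all } j\}
\]
and choose $S$ in the common kernel of $\tau, \varphi_1, \ldots, \varphi_n$, which has finite codimension in $(P\fM P)_{\sa}$. The proof that $\lambda_A = \lambda_C$ is otherwise unchanged.
\end{proof}

\begin{cor}
If $(\fM, \tau)$ is a type II$_1$ factor and $C \in \fM_{\sa}$, then $K_C$ is the weak$^*$-closure of $\U(C)$. In particular, $K_C$ is the weak$^*$-closed convex hull of $\U(C)$.
\end{cor}
\begin{proof}
By Corollary \ref{cor:several} and Lemma \ref{lem:orbit}, every weak$^*$-open set that meets $K_C$ meets $\O(C)$, and hence meets $\U(C)$. On the other hand, $K_C$ contains $\U(C)$ and is convex and weak$^*$-closed by Lemma \ref{lem:compact}.
\end{proof}

\end{document}
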